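# A short proof of the Thom–Wilson theorem on geodesics in metric ultraproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thom and Wilson showed that non-discrete metric ultraproducts of alternating or projective linear groups are geodesic. For general finite simple groups they gave a factorisation of the ultraproduct into five geodesic or star-shaped factors. We derive both statements from one elementary way of subdividing a group element. Symplectic, unitary and orthogonal groups are treated together, in all characteristics, and two factors suffice.

## 1. Introduction

### Notation

Throughout, $\Gamma$ is a group of one of the following types, where $V$ is an $n$-dimensional vector space over a field $F$.

- **(S)** The symmetric group $S_n$.
- **(L)** The group $\mathrm{GL}(V)$.
- **(I)** The full isometry group of a non-degenerate alternating or hermitian form $f$ on $V$, or of a quadratic form $Q$ with non-degenerate polar form $f$.

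Forms are linear in the first variable. The map $\lambda\mapsto\bar\lambda$ is the non-trivial field involution in the hermitian case and the identity otherwise. The *Witt index* is the largest dimension of a subspace on which $f$ (and $Q$, if present) vanishes.

Let $\operatorname{Fix}g$ be the set of points or vectors fixed by $g$. For a permutation, let $|g|=\|g\|$ be the number of points moved. For a linear map, put
$$|g|=\operatorname{rk}(g-1),\qquad \|g\|=\min_{\lambda\in F^\times}\operatorname{rk}(g-\lambda).$$
Then $|gh|\le|g|+|h|$ and $\|g\|\le|g|$. The bi-invariant pseudometric $d(g,h)=\|g^{-1}h\|/n$ is the normalised Hamming distance or the projective rank distance.

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. The *metric ultraproduct* of a sequence of such groups, or of subgroups of them, is their Cartesian product with the pseudometric $\lim_\omega d(g_i,h_i)$, points at distance zero being identified. We write $[g_i]$ for the class of $(g_i)$. Scalars have distance zero from $1$, so a sequence of linear groups and the sequence of their projective images have the same ultraproduct.

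A *geodesic* from $x$ to $y$ is an isometric embedding of $[0,d(x,y)]$ with these endpoints. A subset is *geodesic* if any two of its points are joined by a geodesic inside it. It is *star-shaped* if one of its points is so joined to all the others.

### Results

As in [2], finite simple groups are non-abelian, alternating groups carry the Hamming metric, and groups of Lie type carry the projective rank metric of their natural representation. Some such convention is needed, since the bi-invariant metric $\sqrt d$ has no non-constant geodesics.

**Theorem A** (Thom–Wilson [2, Theorem 1.3]). *Non-discrete metric ultraproducts of alternating groups, or of projective linear groups, are complete geodesic metric spaces. Every non-discrete simple metric ultraproduct $G$ of finite simple groups has geodesic subgroups $H_1,H_2,H_3$ and a star-shaped subspace $H_4$ with $G=H_1H_2H_1H_3H_4$.*

We deduce this from a stronger statement, in which the fields are arbitrary.

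**Theorem B.** *Let $G$ be the metric ultraproduct of groups $\Gamma_i$, all of the same type, of degrees $n_i\to_\omega\infty$. Then $G$ is complete, and the following hold.*

*(a) In types (S) and (L), $G$ is geodesic.*

*(b) In type (I), if the Witt indices are at least $n_i/3$, then $G=HB$ for a geodesic subgroup $H$ and a star-shaped subspace $B$.*

### Previous work and what is new

The first half of Theorem A, and path-connectedness in general, were announced in [1]. The proof in [2] obtains geodesics from approximate midpoints, using a case analysis for even permutations and an induction on cyclic modules for matrices. For groups with a form it uses:

- normal forms of symmetric and alternating matrices;
- a separate study of a Levi subgroup;
- block-matrix factorisations for $\mathrm{Sp}_{2m}$, $\mathrm{SU}_{2m}$ and $\Omega^+_{2m}$;
- a reduction of the remaining groups to these three families.

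Wilson [3] subsequently showed that simple non-discrete metric ultraproducts of classical groups are geodesic for a natural metric. For the metric $d$ of Theorem A they need not be geodesic (see Section 5), so the factorisation needs a further argument. More recently, Schneider [4] constructed rank-metric geodesics in unit groups of continuous rings by continuous triangularisation. I have not had access to the text of [3] or to the journal version of [2]. Numbering and comparisons refer to the arXiv version of [2].

The contribution here is the shorter proof and the two-factor decomposition. None of the steps of [2] just listed is needed. The new idea is to take for $H$ the pointwise stabiliser of a totally isotropic subspace of **one third** of the dimension. This subspace is large enough to make $H$ geodesic, and small enough that every coset of $H$ contains the endpoint of a geodesic from $1$. Both facts come down to dimension counts.

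The idea behind Lemma 1 is classical. The form $\beta$ in its proof is a version of Wall's form, and the splitting is one of Wall's direct factorisations [5]; see also [6, Chapter 11] and [7]. Allowing factors of rank two removes the exceptional cases that arise for products of reflections. The proof of Theorem B is self-contained and uses only elementary linear algebra.

## 2. Subdividing an element

Let $\Gamma$ have type (L) or (I), and let $g\in\Gamma$. Call $s\in\Gamma$ a *piece* of $g$ if there is a decomposition $V=X\oplus Y$ with
$$\dim X\in\{1,2\},\qquad Y\supseteq\operatorname{Fix}g,\qquad s|_X=g|_X,\qquad s|_Y=1.$$
Then $|s|\le\dim X$. Also $s^{-1}g$ fixes $X\oplus\operatorname{Fix}g$ pointwise, so $|s^{-1}g|\le|g|-\dim X$. By subadditivity both inequalities are equalities. Thus
$$|s|\in\{1,2\},\qquad |s^{-1}g|=|g|-|s|. \tag{1}$$

**Lemma 1.** *(a) In type (L), every $g\neq1$ has a piece.*

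*(b) In type (I), if $W$ is a subspace and $|g|>2\dim W$, then $g$ has a piece fixing $W$ pointwise. In particular, every $g\ne1$ has a piece.*

*Proof.* (a) Take $x\notin\operatorname{Fix}g$. Both $x$ and $gx$ are non-zero in $V/\operatorname{Fix}g$, so some linear functional on this quotient is non-zero on both. Its kernel in $V$ is a hyperplane $Y\supseteq\operatorname{Fix}g$ containing neither vector. The linear map that sends $x$ to $gx$ and fixes $Y$ pointwise is invertible, and is a piece.

(b) The sesquilinear form
$$\beta(x,y)=f(gx,y)-f(x,y)$$
has rank $|g|$. The subspace $T=\{x:\beta(x,W)=0\}$ has codimension at most $\dim W$. Restricting $\beta$ to $T$ deletes at most $\dim W$ rows and as many columns from a suitable Gram matrix. Hence $\beta$ is non-zero on $T$.

Choose $X\subseteq T$ of dimension $1$ or $2$ on which $\beta$ is non-degenerate, as follows. If $\beta(x,x)\neq0$ for some $x\in T$, take $X=\langle x\rangle$. Otherwise $\beta(y,x)=-\beta(x,y)$ on $T$, and we take $X=\langle x,y\rangle$ for any $x,y\in T$ with $\beta(x,y)\ne0$.

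Put $Y=\{y:\beta(X,y)=0\}$. Non-degeneracy on $X$ gives $V=X\oplus Y$. We have $W\subseteq Y$ because $X\subseteq T$. We have $\operatorname{Fix}g\subseteq Y$ because $gy=y$ implies $f(gx,y)=f(gx,gy)=f(x,y)$.

Let $s$ be $g$ on $X$ and the identity on $Y$. It preserves $f$ on each summand. It also preserves the cross terms, since $f(gx,y)=f(x,y)$ for $x\in X$ and $y\in Y$ by the definition of $Y$. In the quadratic case,
$$Q(gx+y)=Q(x)+Q(y)+f(gx,y)=Q(x+y).$$
So $s\in\Gamma$, and $s$ is the required piece. ∎

**Lemma 2.** *Let $\Gamma$ have any of the three types, let $g\in\Gamma$, and put $r=|g|$. Then $g=t_1\cdots t_r$, where each $t_j\in\Gamma$ fixes $\operatorname{Fix}g$ pointwise and*
$$|t_{j+1}\cdots t_k|\le k-j+1\qquad(0\le j\le k\le r).$$

*Proof.* In type (S), write each non-trivial cycle of $g$ as
$$(a_1\,\dots\,a_m)=(a_1\,a_2)(a_2\,a_3)\cdots(a_{m-1}\,a_m)\cdot1,$$
and concatenate these expressions. If the moved points are numbered in the resulting order, then $t_j$ moves at most the $j$th and $(j+1)$st points. This gives the bound.

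In the other types, split off pieces repeatedly. By (1) we obtain $g=s_1\cdots s_m$ with $|s_j|\in\{1,2\}$ and $\sum|s_j|=r$, and each $s_j$ fixes $\operatorname{Fix}g$ pointwise. Insert a factor $1$ after each $s_j$ with $|s_j|=2$. There are now $r$ factors, and the values of $|\cdot|$ on any $l$ consecutive ones sum to at most $l+1$. ∎

Now let $G$ be as in Theorem B. Call a representative $(g_i)$ of $x\in G$ *tight* if
$$\lim_\omega |g_i|/n_i=d(1,x).$$

**Lemma 3.** *If $(g_i)$ is a tight representative of $x$, then there is a geodesic from $1$ to $x$ all of whose points have the form $[p_i]$, with $p_i$ fixing $\operatorname{Fix}g_i$ pointwise.*

*Proof.* Put $\ell=d(1,x)$. Write $g_i=t_{i,1}\cdots t_{i,r_i}$ as in Lemma 2, and set
$$p(\theta)=[\,t_{i,1}\cdots t_{i,\lfloor\theta r_i\rfloor}\,]\qquad(0\le\theta\le1).$$
Then $p(0)=1$ and $p(1)=x$. For $\theta\le\eta$,
$$d(p(\theta),p(\eta))\le\lim_\omega\frac{(\eta-\theta)r_i+2}{n_i}=(\eta-\theta)\ell.$$
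If this inequality were strict, adding the bounds for $[0,\theta]$ and $[\eta,1]$ would give $d(1,x)<\ell$. So $p$, with its parameter rescaled, is a geodesic. ∎

## 3. Proof of Theorem B

**Completeness.** This is the standard diagonal argument. It suffices to consider a sequence $(x_k)$ in $G$ with $d(x_k,x_{k+1})<2^{-k}$. Changing representatives successively on sets outside $\omega$, we may write $x_k=[x_{k,i}]$ with $d(x_{k,i},x_{k+1,i})<2^{-k}$ for all $k,i$. Then $d(x_{k,i},x_{i,i})\le2^{1-k}$ for $i\ge k$, so $x_k\to[x_{i,i}]$.

**Part (a).** In type (S) every representative is tight. In type (L) any representative becomes tight when its terms are multiplied by suitable scalars. Apply Lemma 3 and translate.

**Part (b).** We first work in a single group $\Gamma=\Gamma_i$. Write $E_\lambda(g)=\ker(g-\lambda)$. Since $g$ preserves $f$,
$$E_\lambda(g)\perp E_\mu(g)\quad\text{whenever }\lambda\bar\mu\ne1.\tag{2}$$
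In particular, if $\lambda\bar\lambda\neq1$ then $E_\lambda(g)\oplus\operatorname{Fix}g\subseteq E_\lambda(g)^\perp$. Comparing dimensions gives
$$\dim E_\lambda(g)\le|g|/2\quad\text{whenever }\lambda\bar\lambda\ne1.\tag{3}$$

Choose a subspace $W\subseteq W^\perp$ of dimension $m=\lceil n/3\rceil$, so that $n\le3m\le n+2$. Let $K$ be its pointwise stabiliser in $\Gamma$.

*Claim 1. Every $h\in K$ satisfies $\|h\|=|h|$.*

For $\lambda\ne1$, (2) gives $E_\lambda(h)\oplus W\subseteq W^\perp$. Hence
$$\dim E_\lambda(h)\le n-2m\le m\le\dim\operatorname{Fix}h,$$
so the minimum defining $\|h\|$ is attained at $\lambda=1$.

*Claim 2. Every $g\in\Gamma$ is a scalar multiple of a product $hb$, where $h\in K$, $b\in\Gamma$ and $|b|\le\|b\|+2$.*

Write $g=hc$ with $h\in K$ and $|c|$ as small as possible. By (1), no piece of $c$ lies in $K$. Lemma 1(b) therefore gives $|c|\le2m$.

Choose $\lambda\in F^\times$ with $\|c\|=\operatorname{rk}(c-\lambda)$. If $\lambda\bar\lambda=1$, then $b=\lambda^{-1}c$ lies in $\Gamma$ and $|b|=\|b\|$. Otherwise (3) gives
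$$\|c\|\ge n-m\ge2m-2\ge|c|-2,$$
and we take $b=c$. This proves Claim 2.

Now restore the index $i$, and put
$$H=\{[h_i]:h_i\in K_i\},\qquad B=\{x\in G:\text{some geodesic in $G$ joins $1$ to $x$}\}.$$
The set $B$ is star-shaped, because an initial segment of a geodesic is a geodesic.

By Claim 1, every sequence $(h_i)$ with $h_i\in K_i$ is tight. The geodesic supplied by Lemma 3 stays in $H$, since $W_i\subseteq\operatorname{Fix}h_i$. By translation, the subgroup $H$ is geodesic.

By Claim 2, every element of $G$ equals $[h_i][b_i]$ with $h_i\in K_i$ and $(b_i)$ tight. Lemma 3 gives $[b_i]\in B$. Thus $G=HB$. ∎

## 4. Deduction of Theorem A

In degree $n$, non-zero distances are at least $1/n$. So non-discreteness forces $n_i\to_\omega\infty$, and we may assume that all $n_i\ge6$.

**Passing to the full groups.** As in [1, 2], changes of bounded rank or support disappear in the ultraproduct. Let $\Gamma^0\le\Gamma$ be $A_n$, $\mathrm{SL}(V)$, $\mathrm{Sp}(V)$, $\mathrm{SU}(V)$ or $\Omega(V)=[\Gamma,\Gamma]$, as appropriate. In the orthogonal case assume that the Witt index is positive. Then every coset of $\Gamma^0$ in $\Gamma$ contains an element $c$ with $|c|\le2$:

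- For $A_n$, use $1$ or a transposition. For $\mathrm{Sp}(V)$, use $1$.
- For $\mathrm{SL}(V)$ and $\mathrm{SU}(V)$, multiply one vector $v$ by the required determinant and fix a complementary hyperplane. In the unitary case take $f(v,v)\ne0$ and the hyperplane $v^\perp$.
- For $\Omega(V)$, we use two textbook facts [6, Chapters 7 and 11]. For $n>4$ the orthogonal group is generated by reflections (Cartan–Dieudonné), and vectors with the same non-zero value of $Q$ lie in one orbit (Witt). Fix a hyperbolic plane $P$. As $Q$ takes every value on $P$, each reflection is conjugate to a reflection in a vector of $P$. Modulo commutators, every isometry therefore equals one that fixes $P^\perp$ pointwise.

Consequently the groups $\Gamma_i^0$, the groups $\Gamma_i$, and any groups between them have the same metric ultraproduct. The first assertion of Theorem A now follows from Theorem B, for both $\mathrm{PSL}$ and $\mathrm{PGL}$ over arbitrary fields.

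**Finite simple groups.** There are finitely many sporadic groups, and the exceptional groups of Lie type have bounded degree. So, by the classification of finite simple groups, either $\omega$-almost all factors of a non-discrete ultraproduct $G$ are alternating, or $\omega$-almost all are classical of one family.

An odd-dimensional orthogonal group over a finite field of characteristic $2$ becomes a symplectic group on factoring out the one-dimensional radical of $f$. This changes the dimension and each $\operatorname{rk}(g-\lambda)$ by at most $1$, so it does not change the limit metric. We may therefore assume that the factors are the groups $\Gamma_i^0$ or their projective images.

Over a finite field the Witt index is at least $n/2-1$ [8, §§2.3–2.5], which is at least $n/3$ for $n\ge6$. Theorem B now gives $G=HB$, where in types (S) and (L) we take $H=G$ and $B=\{1\}$. Put
$$H_1=H_2=H_3=H,\qquad H_4=B.$$
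This proves Theorem A. ∎

The same argument covers the symplectic groups and the split unitary and orthogonal groups over infinite fields considered in [2], since their Witt index is $n/2$.

## 5. Two factors are needed

This section is not used above. It shows that Theorem B(b) cannot be reduced to one factor, and explains how the answer depends on the metric.

In type (I), define $d^*$ like $d$, but minimise only over scalars with $\lambda\bar\lambda=1$, that is, over the scalars in $\Gamma$. By (3), all other scalars satisfy $\operatorname{rk}(g-\lambda)\ge n/2$. Hence $d^*$ is a bi-invariant metric on the same ultraproduct $G$, and
$$d\le d^*\le2d,\qquad d^*(x,y)=d(x,y)\ \text{ if }d(x,y)<\tfrac12.\tag{4}$$

**Proposition 4.** *Let $G$ be a metric ultraproduct of groups of type (I), with $n_i\to_\omega\infty$.*

*(a) The space $(G,d^*)$ is geodesic (compare [3]).*

*(b) Suppose that the fields $F_i$ are finite. Then $(G,d)$ is geodesic if and only if, for $\omega$-almost all $i$, every $\lambda\in F_i^\times$ satisfies $\lambda\bar\lambda=1$.*

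The condition in (b) means $|F_i|\le3$ in the symplectic and orthogonal cases, and $|F_i|=4$ in the unitary case.

*Proof.* (a) The proof of Lemma 3 applies unchanged to $d^*$. Every representative can be made tight for $d^*$ by multiplying its terms by scalars in $\Gamma_i$.

(b) If the condition holds, then $d=d^*$. Otherwise choose, for $\omega$-almost all $i$, a non-zero $\lambda_i$ with $\lambda_i\bar\lambda_i\ne1$. Write $V_i=(L_i\oplus L_i')\perp R_i$, where the forms vanish on $L_i$ and on $L_i'$, these two subspaces have equal dimension, and $\dim R_i\le2$.

Let $g_i$ be the isometry acting as $\lambda_i$, $\bar\lambda_i^{-1}$ and $1$ on $L_i$, $L_i'$ and $R_i$ respectively. Then $x=[g_i]$ satisfies $d(1,x)=\frac12$ and $d^*(1,x)=1$. The midpoint of a $d$-geodesic from $1$ to $x$ would be at $d$-distance $\frac14$ from both ends. By (4) this would give $d^*(1,x)\le\frac12$, a contradiction. ∎

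A group with a bi-invariant metric is star-shaped only if it is geodesic, by translation. So over all other finite fields, $(G,d)$ is neither geodesic nor star-shaped.
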